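\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\vep{\varepsilon}
\def\BSO{\mathrm{BSO}}
\def\BO{\mathrm{BO}}
\def\Gr{\mathrm{Gr}}
\def\Sq{\mathrm{Sq}}
\def\F{\mathcal{F}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Fold maps of odd codimension]{Higher order obstructions to the existence of fold maps of odd codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When $n-p$ is odd, the existence of a fold map $M^n\to\R^p$ is not governed by the stable span of $M$. We construct obstructions in $K$-theory and complex cobordism which apply for every $p$, and we construct fold maps which show how sharp they are. We determine the signatures of the oriented manifolds with a fold map into $\R^p$, exactly for $p\equiv3\pmod 4$ and up to a factor of two for $p\equiv1\pmod4$. In particular, Sakuma's conjecture holds for $\R^7$. We also obtain nearly matching necessary and sufficient conditions for complex projective spaces, a logarithmic bound for real projective spaces, and a proof of a conjecture of Kalm\'ar and Terpai.
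\end{abstract}

\maketitle

\section{Introduction}\label{intro}

In 1998 Saeki and Sakuma \cite{SS} showed, by means of the Hopf invariant one theorem, that a closed manifold with odd Euler characteristic can have a fold map into $\R^p$ only for $p=1,3,7$. A smooth map $M^n\to\R^p$, $n\ge p$, is called a \emph{fold map} if near each singular point it has the form
$$(x_1,\dots,x_n)\mapsto(x_1,\dots,x_{p-1},\pm x_p^2\pm\dots\pm x_n^2);$$
we refer to $n-p$ as its codimension. Sakuma conjectured that the values $p=3,7$ do not occur for orientable manifolds (see \cite[\S2, Remark~2]{Sad}). This is false for $p=3$ \cite{Sae,Sad}. The case $p=7$ appears to have remained open.

The conjecture is a test case for the general problem of deciding which manifolds have fold maps into $\R^p$. A fold map is \emph{tame} if the cokernel of its differential is a trivial line bundle over the singular set. Building on work of Eliashberg \cite{El}, Ando \cite{An} proved that a tame fold map exists exactly when $TM\oplus\vep$ has $p$ independent sections, that is, when the stable span of $M$ is at least $p-1$. In even codimension all fold maps are tame, so the theory of vector fields applies. In this way Sadykov, Saeki and Sakuma \cite{SSS} found obstructions beyond the Thom polynomials. For instance, an oriented manifold of dimension $4k>8$ has a fold map into $\R^4$ if and only if $w_{4k-2}=0$ and its signature is divisible by $8$.

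In odd codimension a fold map need not produce any vector field, and much less is known. For general $p$ there are, besides \cite{SS}, relations among Pontrjagin and Stiefel--Whitney classes, due to Ohmoto, Saeki and Sakuma \cite{OSS} and to Kalm\'ar and Terpai \cite{KT}. These give no information on $\R P^{2^v-1}$, for example. Formulas relating the signature to the singular set of a fold map were studied by Kalm\'ar \cite{Ka}.

This paper gives higher order obstructions in odd codimension for all $p$, together with existence theorems. Let $\nu$ be the $2$-adic valuation. Define $a_r$ by
$$a_1,\dots,a_8=1,2,4,4,8,8,8,8,\qquad a_{r+8}=16a_r,$$
and let $\rho(k)=\max\{r: a_r\mid k\}$ be the Radon--Hurwitz number. Our main result (Theorem~\ref{main}) says that if a closed oriented manifold $M$ has a fold map into $\R^p$, with $p\ge3$ odd, then its signature satisfies
\begin{equation}\label{eq:main}
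\frac{p+1}{2}\,\sigma(M)\equiv0\pmod{a_{p-1}}.
\end{equation}
For $p\equiv3\pmod4$, every integer allowed by \eqref{eq:main} is the signature of such a manifold. For $p\equiv1\pmod 4$ we realize twice every such integer, and the remaining factor of two is left open. The case $p=7$ of \eqref{eq:main} proves Sakuma's conjecture for $\R^7$. For tame maps the signature is divisible by $2a_{p-1}$, as in the classical theorems on vector fields \cite{Ma,At,AD}. Thus non-tame folds weaken the classical divisibility by an unbounded factor.

The same ideas apply to projective spaces, the main examples in \cite{KT}. Let $N>16$ be divisible by $4$. Then $\C P^{N-1}$ has a fold map into $\R^{2k+1}$ if $2^k$ divides $N(k+2)$, and only if $2^{k-1}$ does (Theorem~\ref{cp}). For instance, $\C P^{23}$ has a fold map into $\R^p$ exactly for $p\le7$, $p=9$ and $p=13$. If $v=\nu(N)\ge5$, the largest $p$ for which $\R P^{N-1}$ has a fold map into $\R^p$ lies between $2v$ and $8v+O(\log v)$ (Theorem~\ref{rp}).

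In \S\ref{hp} we express the fold condition through the transfer of a double covering. In \S\ref{sig} we turn this condition into a divisibility theorem for twisted signatures and deduce \eqref{eq:main}. The manifolds with prescribed signature are constructed in \S\ref{real}. Projective spaces are treated in \S\ref{proj}, and the conjecture of Kalm\'ar and Terpai in \S\ref{kt}. The Appendix contains a computation in equivariant homotopy theory which is needed in \S\ref{real}.

All manifolds are smooth. We write $\vep^k$ for the trivial $k$-plane bundle, $\vep=\vep^1$, and $H$ for the tautological line bundle over $P=\R P^{p-1}$ and for its pull-backs.

\section{Ando's $h$-principle and induced bundles}\label{hp}

Let $H$ be any Euclidean line bundle over a compact space $X$, and let $\pi:\tilde X\to X$ be its double covering of unit vectors. For a vector bundle $E$ over $\tilde X$, whose rank may vary between components, $\pi_*E$ is the bundle over $X$ with fibers $E_u\oplus E_{-u}$.

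\begin{definition}
A bundle isomorphic to some $\pi_*E$ is \emph{induced}. We put $I(X)=\pi_*KO(\tilde X)$ and $I_\C(X)=\pi_*KU(\tilde X)$.
\end{definition}

A real bundle is induced if and only if it has a nondegenerate symmetric bilinear form with values in $H$. Indeed, such a form is a family of invertible self-adjoint operators $B_u$, $u\in\tilde X$, with $B_{-u}=-B_u$, and $E_u$ is the sum of the positive eigenspaces of $B_u$. The groups $I(X)$ and $I_\C(X)$ are ideals, compatible with pull-back, complexification and realification. We have $1+H\in I(X)$ and $(1-H)I(X)=0$. If $H$ is trivial, every bundle is induced.

\begin{lemma}\label{order}
Let $j\ge1$. An integer lies in $I(\R P^j)$ if and only if it is divisible by $2a_j$. It lies in $I_\C(\R P^j)$ if and only if it is divisible by $2^{\lceil j/2\rceil}$.
\end{lemma}

\begin{proof}
The group $KO(S^j)$ is generated by $1$ and by classes supported in a small disk. Hence $I(\R P^j)$ is the sum of $\Z(1+H)$ and the kernel of the restriction to $\R P^{j-1}$. By \cite{Ad}, this restriction is onto and $KO(\R P^{j-1})=\Z\oplus\Z_{a_j}$, with the second summand generated by $H-1$. The quotient by $1+H=2+(H-1)$ is generated by $1$ and has order $2a_j$. In the complex case, replace $a_j$ by $2^{\lfloor (j-1)/2\rfloor}$.
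\end{proof}

Let $V$ be a Euclidean $n$-plane bundle over a closed manifold $M$, and let $A:\vep^p\to V$ be a homomorphism of rank at least $p-1$ everywhere, $p\ge2$. Its \emph{singular set} $S$ is the set where the rank is $p-1$. The map $x\mapsto(x,\ker A_x)$ identifies $S$ with the zero set of the section of $V\otimes H$ over $M\times P$ defined by $A$. Over $S$ we have $H=\ker A$, and the bundle $K=(\operatorname{im}A)^\perp$ of rank $q=n-p+1$ satisfies
\begin{equation}\label{eq:K}
V|_S\oplus H\cong K\oplus\vep^p.
\end{equation}
For a fold map $f:M\to\R^p$ we take $V=TM$ and let $A$ be the adjoint of $df$. Then $K$ and $H$ are the kernel and cokernel of $df$, and the Hessian of $f$ is a nondegenerate form on $K$ with values in $H$. Conversely, $A$ and such a form extend to a continuous section of the bundle of regular and fold $2$-jets. The $h$-principle on the $2$-jet level therefore reads as follows (see also \cite[\S\S5--6]{Sad}).

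\begin{theorem}[Ando \cite{An}]\label{ando}
A closed $n$-manifold $M$ has a fold map into $\R^p$, $n\ge p\ge2$, if and only if there is a homomorphism $\vep^p\to TM$ of rank at least $p-1$ for which $K$ is induced.
\end{theorem}

\begin{lemma}\label{stable}
If $K$ is induced, then $V|_S-(p+1)\in I(S)$. The converse holds if $S$ is a closed $(p-1)$-manifold and $n\ge3p-3$.
\end{lemma}

\begin{proof}
By \eqref{eq:K}, $V|_S-(p+1)=K-(1+H)$. This proves the first claim. For the converse we may assume that $S$ is connected and $H$ is nontrivial. Then $K=\pi_*E$ in $KO(S)$, where $E$ has virtual rank $q/2\ge\dim S$. So $E$ is the class of a vector bundle. The bundles $K$ and $\pi_*E$ are stably isomorphic of rank $q>\dim S$, hence isomorphic.
\end{proof}

\section{Fold maps and the signature}\label{sig}

\begin{theorem}\label{main}
Let $p=2h-1\ge3$ and $s_p=a_{p-1}/2^{\nu(h)}$.
\begin{itemize}
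\item[\textup{(i)}] If a closed oriented manifold has a fold map into $\R^p$, then its signature is divisible by $s_p$.
\item[\textup{(ii)}] If $p\equiv3\pmod4$, then every multiple of $s_p$ is the signature of a closed connected oriented manifold with a fold map into $\R^p$. If $p\equiv1\pmod4$, the same holds for every multiple of $2s_p$.
\end{itemize}
\end{theorem}

The first values are listed below, together with the divisor $2a_{p-1}$ which applies to tame maps.
$$\begin{array}{c|cccccccc}
p&3&5&7&9&11&13&15&31\\ \hline
s_p&1&4&2&8&16&64&16&2^{11}\\
2a_{p-1}&4&8&16&16&64&128&256&2^{16}
\end{array}$$

We prove (i) in this section and (ii) in the next. For a closed oriented manifold $M$ of even dimension $n$ with Pontrjagin class $\prod(1+x_i^2)$, and for $W\in KU(M)$, let
$$\sigma(M,W)=\Big\langle \operatorname{ch}W\prod_{i=1}^{n/2}x_i\coth(x_i/2),[M]\Big\rangle .$$
This is the index of the signature operator twisted by $W$ \cite{AS}, and $\sigma(M,1)=\sigma(M)$. For real $W$ we use the complexification.

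\begin{theorem}\label{index}
Let $M$ be as above, and let $S$ be the singular set of a homomorphism $A:\vep^p\to TM$ of rank at least $p-1$, $p\ge2$.
\begin{itemize}
\item[\textup{(i)}] If $4\mid n$, $W\in KO(M)$ and $W|_S\in I(S)$, then $2a_{p-1}$ divides $\sigma(M,W)$.
\item[\textup{(ii)}] If $W\in KU(M)$ and $W|_S\in I_\C(S)$, then $2^{\lfloor p/2\rfloor}$ divides $\sigma(M,W)$.
\end{itemize}
\end{theorem}

The proof adapts Atiyah's argument for vector fields \cite{At}. There the vector fields give symmetries of the symbol. Here these symmetries degenerate along $S$, and a form on $W$ replaces them.

\begin{proof}
(i) For large $k$, the class $W+k(1+H)$ over $M\times P$ is represented by a bundle $W'$. Its restriction to $S$ is stably isomorphic to $\pi_*E$ for some virtual bundle $E$. After adding more copies of $\vep\oplus H=\pi_*\vep$, we may assume that $W'|_S$ is induced. Extend its $H$-valued form arbitrarily over $M\times P$. We obtain self-adjoint operators $B(x,u)$ on the fibers of $W'$, for $(x,u)\in M\times S^{p-1}$, which are odd in $u$ and invertible whenever $A_xu=0$.

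On $\Lambda=\Lambda^*TM$ consider $c(v)=v\wedge{}-\iota_v$, $\hat c(v)=v\wedge{}+\iota_v$ and the parity operator $\kappa$. Let $\omega=\pm c(e_1)\cdots c(e_n)$ be the self-adjoint involution which grades the signature complex. The operators $\hat c(v)$ and $\kappa$ are self-adjoint. They anticommute with each other and with every $c(\xi)$, and hence commute with $\omega$. Also $\omega$ anticommutes with every $c(\xi)$. Therefore
$$J(x,u)=\omega\,\hat c(A_xu)\otimes1+\omega\kappa\otimes B(x,u)$$
is a self-adjoint operator on $\Lambda\otimes W'$ which commutes with $\omega$ and all $c(\xi)$. It is odd in $u$, and it is invertible because
$$J(x,u)^2=|A_xu|^2+1\otimes B(x,u)^2>0 .$$
The positive eigenspaces of $J$ form a bundle $\mathcal E$ of graded real Clifford modules over $M\times S^{p-1}$, and $\Lambda\otimes W'\cong\pi_*\mathcal E$ as graded Clifford modules.

Thus the family of real signature operators twisted by $W'$, parametrized by $P$, has the same symbol as the direct image of a family parametrized by $S^{p-1}$. Its index in $KO(P)$ therefore lies in $I(P)$. This index is $\sigma(M,W)+k\sigma(M)(1+H)$. So the integer $\sigma(M,W)$ lies in $I(P)$, and Lemma~\ref{order} applies.

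(ii) Use the same argument with complex bundles, Hermitian operators $B$, and $\omega=i^{n/2}c(e_1)\cdots c(e_n)$.
\end{proof}

For a tame map we may take $W=1$ and recover the classical divisibility. In general Lemma~\ref{stable} only allows $W=TM-(p+1)$ and its multiples. To reach the untwisted signature we use all exterior powers of $TM$.

\begin{proof}[Proof of Theorem~\textup{\ref{main} (i)}]
We may assume that the source $M$ is connected, of dimension $n$ divisible by $4$. Then $K$ has even rank $q=2m$.

Since $K$ has a nondegenerate symmetric form with values in $H$, so does $\Lambda^iK$ for odd $i$. Since $M$ is oriented, \eqref{eq:K} gives $\Lambda^qK\cong H$. Hence $\Lambda^iK+\Lambda^{q-i}K=(1+H)\Lambda^iK\in I(S)$. If $m$ is even, the wedge product is a nondegenerate symmetric form on $\Lambda^mK$ with values in $H$. So $\Lambda^mK\in I(S)$ for either parity of $m$.

Over the ring $R=KO(S)/I(S)$, it follows that $\lambda_t(K)=\sum t^i\Lambda^iK$ is a polynomial in $t^2$ which vanishes at $t=1$. Write $\lambda_t(K)=(1-t^2)Q(t^2)$. We have $\lambda_t(H)=1-t$ in $R[t]$, and this is not a zero divisor. So \eqref{eq:K} yields
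\begin{equation}\label{eq:lambda}
\lambda_t(TM)=(1+t)^{2h}Q(t^2)\quad\text{in }R[t].
\end{equation}

As $\Lambda^iTM\cong\Lambda^{n-i}TM$, there is a polynomial $\Phi\in KO(M)[y]$ such that $\lambda_t(TM)=t^{n/2}\Phi(t+t^{-1})$. Let $\Phi^-\in KO(M)$ be the sum of its coefficients of odd degree, so that $2\Phi^-=\Phi(1)-\Phi(-1)$. By \eqref{eq:lambda}, the Laurent polynomial $t^{h-n/2}Q(t^2)$ is invariant under $t\mapsto t^{-1}$, and all its exponents are congruent to $h$ modulo $2$. Consequently
$$\Phi(y)=(y+2)^h\,\Gamma(y)\quad\text{in }R[y],$$
where all exponents of $\Gamma$ are congruent to $h$ modulo $2$. In $R$ we thus have $\Phi(1)=3^h\Gamma(1)$ and $\Phi^-=b\,\Gamma(1)$, where
$$b=\sum_{i\text{ odd}}\binom hi2^i=\frac{3^h-(-1)^h}{2},\qquad \nu(b)=\nu(h)+1 .$$
The class $\Phi(1)$ has rank $3^{n/2}$, and $\widetilde{KO}(M)$ is nilpotent. So $U\Phi(1)=3^r$ for some $U\in KO(M)$ and some $r$. We conclude that
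$$W=3^hU\Phi^--3^rb$$
restricts to an element of $I(S)$.

We claim that $\sigma(M,U\Phi^-)=0$. We have $\operatorname{ch}\Phi(y)=\prod(y+2\cosh x_i)$ and
$$\frac{2\cosh x-1}{2\cosh x+1}\,\coth(x/2)=\coth(3x/2).$$
Hence $\sigma(M,U\Phi(-1))=3^r\langle\prod x_i\coth(3x_i/2),[M]\rangle$. This product has $n/2$ factors, and only its part of degree $n/2$ in the $x_i$ contributes. That part does not change if $3x_i/2$ is replaced by $x_i/2$. So $\sigma(M,U\Phi(-1))=3^r\sigma(M)=\sigma(M,U\Phi(1))$, which proves the claim.

Theorem~\ref{index} now shows that $2a_{p-1}$ divides $3^rb\,\sigma(M)$. This means that $s_p$ divides $\sigma(M)$.
\end{proof}

\begin{corollary}\label{sakuma}
If a closed orientable manifold with odd Euler characteristic has a fold map into $\R^p$, then $p=1$ or $3$. In particular it has no fold map into $\R^7$.
\end{corollary}

\begin{proof}
The dimension is divisible by $4$ and the signature is odd. For odd $p\ge5$ the number $s_p$ is even. For even $p$ the induced bundle $K$ has odd rank, so $H$ is trivial over $S$, and Theorem~\ref{index} applies with $W=1$.
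\end{proof}

\section{Fold maps of manifolds with prescribed signature}\label{real}

Fix $p=2h-1\ge3$. We describe singular sets by normal bordism, in the manner of Koschorke \cite{Ko}.

\begin{definition}
Let $n$ be even. An \emph{$n$-datum} consists of a closed $(p-1)$-manifold $S$, a map $u:S\to P$, an oriented $n$-plane bundle $V$ over $S$, and a stable isomorphism
$$TS\oplus(V\otimes H)\cong V\oplus u^*TP.$$
Let $G_n$ be the bordism group of $n$-data. For $n=0$ we omit $V$, so that $G_0$ is the stable cohomotopy ring $\pi^0(P)$. A datum is \emph{good} if $V-(p+1)\in I(S)$, and \emph{tame} if $H$ is trivial over $S$. Tame data are good.
\end{definition}

For a closed oriented $n$-manifold $M$, the zero set of a generic section of $TM\otimes H$ over $M\times P$, with $V=TM$, defines a class $\theta(M)\in G_n$.

\begin{lemma}\label{surgery}
Let $n\ge3p$. If $\theta(M)$ is represented by a good datum, then $M$ is oriented bordant to a connected manifold with a fold map into $\R^p$.
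\end{lemma}

\begin{proof}
A generic $A:\vep^p\to TM$ has rank at least $p-1$, since $2(n-p+2)>n$. Its singular set $S_0$ represents $\theta(M)$. Let $(Z,u,V)$ be a bordism from $S_0$ to a good datum $S_1$.

Over $S_0$, the map $A$ embeds $H^\perp\subset\vep^p$ in $V$. The Stiefel manifold of $(p-1)$-frames in $\R^n$ is $(n-p)$-connected, so this embedding extends over $Z$. Write $V=H^\perp\oplus K$ and $\mathcal N=\mathrm{Hom}(H,K)$. Since $TP=\mathrm{Hom}(H,H^\perp)$, we may cancel $u^*TP$ from the given stable isomorphism and obtain a stable isomorphism $TZ\oplus\mathcal N\cong V\oplus\vep$. Over $S_0$ it comes from the usual identification of $\mathcal N$ with the normal bundle of $S_0$ in $M$.

The disk bundle $D(\mathcal N)$ carries a homomorphism $\vep^p\to V$ with singular set $Z$. At a point $\alpha\in\mathrm{Hom}(H,K)$ it is
$$\mathrm{id}\oplus\alpha:H^\perp\oplus H\to H^\perp\oplus K.$$
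After a homotopy, $A$ has this form on a tubular neighborhood $D(\mathcal N|_{S_0})$. Attach $D(\mathcal N)$ to $M\times[0,1]$ along this neighborhood in $M\times\{1\}$. We get a bordism from $M$ to a manifold $M'$. The bundles $TM$ and $V$ glue to an oriented $n$-plane bundle $V'$ which is stably isomorphic to the tangent bundle of the bordism. So the bordism is oriented. The homomorphisms glue to $A':\vep^p\to V'$, whose singular set in $M'$ is $S_1$. By attaching oriented $1$-handles away from $S_1$, over which $A'$ extends injectively, we make $M'$ connected.

Over $M'$ there is an isomorphism $V'\oplus\vep\cong TM'\oplus\vep$. Choose an open disk $D$ whose closure misses $S_1$. Two sections of an $S^n$-bundle over $M'$ are homotopic outside $D$. So we may assume that the isomorphism preserves the two summands outside $D$. Composing it with $A'$, we get $(A'',\ell):\vep^p\to TM'\oplus\vep$. Outside $D$, the map $A''$ is isomorphic to $A'$. Over $D$, the pair $(A'',\ell)$ is injective, so $A''$ has rank at least $p-1$ and $\ell$ trivializes its kernel on the singular set. Hence the bundle $K$ of $A''$ is induced on the part of the singular set in $D$. It is induced on $S_1$ by Lemma~\ref{stable}. Now apply Theorem~\ref{ando}.
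\end{proof}

The next lemma provides a manifold of signature one whose singular set is as simple as possible.

\begin{lemma}\label{unit}
There is a closed oriented manifold $M_1$ of signature $1$, of dimension $n\ge5p$ divisible by $4a_p$, such that $\theta(M_1)$ is the sum of a tame datum and a datum with $S=P$, $u=\mathrm{id}$ and $V=\vep^n$.
\end{lemma}

\begin{proof}
By the Pontrjagin--Thom construction, $G_n$ is a twisted cohomology group of $P$. Its coefficient spectrum at a point is the Thom spectrum of $\gamma_n\otimes H-\gamma_n$ over $\BSO_n$, where $\gamma_n$ is the universal bundle. This is equivalent to the suspension spectrum of $(\BSO_n)_+$. Thus $G_n$ is finitely generated, and restriction to a point gives a homomorphism $\deg:G_n\to\Z$, with $\deg\theta(M)=\chi(M)$. Fiber product over $P$ and Whitney sum make $\bigoplus G_n$ a commutative ring, and $\theta$ and $\deg$ are multiplicative. Elements in the kernel of $\deg$ are nilpotent, because $P$ is covered by finitely many contractible open sets.

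Put $d=4a_p$. The bundle $\vep^d\otimes H$ is trivial over $P$. A trivialization makes $(P,\mathrm{id},\vep^d)$ a datum $\beta$, and we may arrange $\deg\beta=1$. For $k\ge1$, multiplication by $\beta$ is an isomorphism $G_{kd}\to G_{(k+1)d}$, since $\BSO_{kd}\to\BSO_{(k+1)d}$ is $kd$-connected and $d>p$. For the same reason it maps the subgroup of tame classes onto the subgroup of tame classes. The direct limit $G$ is a ring with unit $\beta$, and the tame classes form an ideal $T\subset G$.

The covering $S^{p-1}\to P$ gives a tame class $\tau$ with $\deg\tau=2$. As $2-\tau$ is nilpotent, $T$ contains a power of $2$. Hence $G/T$ is a finite ring, in which every element of odd degree is a unit. In particular $\theta(\C P^{d/2})$ is a unit of finite order in $G/T$. Take $M_1=(\C P^{d/2})^k$, where $k$ is a large multiple of this order. Then $\theta(M_1)-\beta^k$ is tame.
\end{proof}

The following lemma is proved in the Appendix.

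\begin{lemma}\label{key}
Let $s=s_p$ if $p\equiv3\pmod4$, and $s=2s_p$ if $p\equiv1\pmod4$. Let $g>p+1$ and $\nu(g)=\nu(h)$. Then the element $s\in\pi^0(P)$ is represented by a $0$-datum $S$ with $2g\in I(S)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\textup{\ref{main} (ii)}]
Take $M_1$ from Lemma~\ref{unit} and put $2g=n-p-1$. Since $4a_p$ is a power of two greater than $p+1$, we have $\nu(g)=\nu(h)$. Let $S$ be given by Lemma~\ref{key}, and let $M$ be the disjoint union of $s$ copies of $M_1$. Then $\theta(M)=s\,\theta(M_1)$ is the sum of a tame datum and a datum on $S$ with $V=\vep^n$. The latter is good, since $n-(p+1)=2g\in I(S)$. Lemma~\ref{surgery}, applied to unions of copies of $M$, realizes all positive multiples of $s$. Reversing the orientation gives the negative multiples, and a sphere gives $0$.
\end{proof}

\begin{remark}
The dimension of these manifolds is large compared with $p$. We do not determine the signatures which occur in a given dimension.
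\end{remark}

\section{Fold maps of projective spaces}\label{proj}

We begin with the complex case. Part (i) below is a statement about the stable span and is included for comparison.

\begin{theorem}\label{cp}
Let $N>16$ be divisible by $4$, let $M=\C P^{N-1}$, and let $k\ge1$.
\begin{itemize}
\item[\textup{(i)}] $M$ has a fold map into $\R^{2k}$ if and only if $2^k\mid N$.
\item[\textup{(ii)}] If $M$ has a fold map into $\R^{2k+1}$, then $2^{k-1}\mid N(k+2)$.
\item[\textup{(iii)}] If $2^k\mid N(k+2)$, then $M$ has a fold map into $\R^{2k+1}$.
\end{itemize}
\end{theorem}

\begin{proof}
Put $v=\nu(N)\ge2$. Let $\eta$ be the hyperplane bundle, so that $TM+2=N\eta_\R$. Substituting $z=e^x$, we find
$$\sigma(M,\eta^b)=\frac12\operatorname*{Res}_{z=1}\,z^{b-1}\Big(\frac{z+1}{z-1}\Big)^Ndz .$$
For $b=0,1,2,3$ the values are $0$, $N$, $N^2$ and $N(2N^2+1)/3$. A fold map into $\R^{2k}$ is tame, so Theorem~\ref{index} (ii) with $W=\eta$ gives the necessity in (i).

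Suppose that there is a fold map into $\R^{2k+1}$. By Lemma~\ref{stable}, Theorem~\ref{index} (ii) applies to $W=\eta^b\big(N(\eta+\eta^{-1})-2(k+2)\big)$. For $b=1,2$ it shows that $2^k$ divides
$$N^3-2N(k+2)\qquad\text{and}\qquad N^2(2N^2+4)/3-2N^2(k+2).$$
Subtracting the second number from $N$ times the first, we see that $2^k$ divides $N^2(N^2-4)/3$. Hence $k\le2v+2\le3v$. So $2^k$ divides $N^3$, and (ii) follows.

For the existence we use Clifford matrices as in \cite{ALP}. There is a linear family of Hermitian matrices $C_u$ on $\C^N$, $u\in\R^{2v+1}$, with $C_u^2=|u|^2$. For a unit vector $x\in\C^N$, the vector $C_ux$ is real-orthogonal to $ix$. This defines a monomorphism $\vep^{2v+1}\to TM\oplus\vep$. So $M$ has tame fold maps into $\R^p$ for all $p\le2v+1$. This proves (i), and also (iii) for $k\le v$.

In the remaining case of (iii), put $j=k-v>0$ and $p=2k+1$. Then $2^j$ divides $k+2=v+j+2$. It follows that $j\le v$, for otherwise $j\ge3$ and $2^j\le2j+1$. Since $N>16$, we have $N>6v\ge3k$, that is, $\dim M\ge3p-3$. Adding a trivial summand gives a monomorphism $\vep^p\to TM\oplus\vep^{2j+1}$. Perturb it so that its first component $A$ is generic. Over the singular set $S$ of $A$, the line bundle $H=\ker A$ embeds in $\vep^{2j+1}$, so it is pulled back from $\R P^{2j}$. By Lemma~\ref{order}, $2^{j+1}\in I(S)$ and $2^j\in I_\C(S)$. The latter implies $2^j\eta_\R\in I(S)$. Therefore
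$$TM|_S-(p+1)=N\eta_\R-2(k+2)\in I(S).$$
Lemma~\ref{stable} and Theorem~\ref{ando} give the fold map.
\end{proof}

\begin{example}
For $N=24$ the theorem decides every case: $\C P^{23}$ has a fold map into $\R^p$ if and only if $p\le7$, $p=9$ or $p=13$.

For $j\ge4$, take $k=2^j-2$ and $N=2^{k-j}$. Then $\C P^{N-1}$ has a fold map into $\R^{2k+1}$, but none into $\R^{2k-2j+2}$. So the dimension of the target can exceed the stable span by an arbitrarily large amount.
\end{example}

For real projective spaces we use Euler classes in complex cobordism. This method was developed by Astey \cite{As} and Davis \cite{Da} for the immersion problem.

\begin{theorem}\label{rp}
Let $v=\nu(N)\ge5$. Then $\R P^{N-1}$ has a fold map into $\R^p$ for all $p\le\rho(N)$, in particular for $p\le2v$. If it has a fold map into $\R^p$, then
$$p<8v+8\min\{v,\nu(p+2)\}.$$
Thus $p<16v$ and $p\le8v+O(\log v)$.
\end{theorem}

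\begin{proof}
The first claim follows from Ando's criterion for tame maps and the $\rho(N)-1$ linear vector fields on $M=\R P^{N-1}$. Suppose that $M$ has a fold map into $\R^p$, $p\ge2$, with singular set $S\subset M\times P$. Put
$$d=N/2,\qquad b=\lfloor p/2\rfloor,\qquad w=v-1,\qquad a=\min\{v,\nu(p+2)\}.$$

Let $\xi$ be the tautological line bundle over $M$. Let $x,y,z\in MU^2(M\times P)$ be the first Chern classes of the complexifications of $\xi$, $H$ and $\xi\otimes H$. Then $z^d$ is an Euler class of $(TM\oplus\vep)\otimes H$, so it vanishes on the complement of $S$. By Lemma~\ref{stable}, $(1-H)(N\xi-p-2)$ vanishes on $S$. So does the first Chern class of its complexification,
$$r=N(x-z)+(p+2)y .$$
Hence $rz^d=0$. The space $M\times\R P^{2b-1}$ is obtained from $\C P^{d-1}\times\C P^{b-1}$ by two circle bundles. Their Euler classes are $[2](x)$ and $[2](y)$, where $[2]$ is the $2$-series of the formal group law. The two Gysin sequences therefore give
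\begin{equation}\label{eq:MU}
rz^d\in\big(x^d,y^b,[2](x),[2](y)\big)\subset MU^*[[x,y]].
\end{equation}

Let $F(X,Y)=\sum c_{ij}X^iY^j$ be the universal deformation of the Honda formal group law $X+Y+X^2Y^2+\cdots$ of height two over $\overline{\mathbb F}_2$. The maximal ideal of its coefficient ring is $(2,c_{11})$, and it contains $c_{21}$ and $c_{31}$. Let $(D,\mathfrak m)$ be the ring of level $2$ structures on $F$. By \cite[Proposition~4.3]{Dr}, $D$ is a regular local ring of dimension two, with parameters $x,y$ such that
$$[2](T)=\text{unit}\cdot T(T-x)(T-y)(T-z),\qquad z=F(x,y).$$
In particular $2=\text{unit}\cdot xyz$. As $y$ is its own formal inverse, $z=\text{unit}\cdot(x-y)$. So \eqref{eq:MU} implies
\begin{equation}\label{eq:D}
r(x-y)^d\in(x^d,y^b)\subset D .
\end{equation}

Write $z-x=yu$, where $u$ is a unit. Then $r=2^ay\delta$ with $\delta=(p+2-Nu)/2^a$. We claim that $\delta\notin\mathfrak m^4$. If $\nu(p+2)\ne v$, then $\delta$ is a unit. Otherwise we compute modulo $y$. There $2=0$ and $z=x$, and the coefficient of $T^2$ in $[2](T)$ gives $c_{11}=\text{unit}\cdot x^2$. Thus
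$$\delta\equiv 1+u\equiv c_{11}x+c_{21}x^2+c_{31}x^3+\cdots\equiv\text{unit}\cdot x^3 \pmod y,$$
which proves the claim.

Let $t$ be the least integer with $2^t+t\ge w+a+5$. Then $3\le t\le w$, because $w\ge4$ and $a\le w+1$. Put $e=w+a-t$ and $\beta=2^t+2e+4$. By the choice of $t$,
$$e+5\le2^t\le2e+10 .$$
Suppose that $b>\beta$. Expand the left side of \eqref{eq:D} as the sum of the terms $T_i=r\binom di x^{d-i}(-y)^i$. For $i>0$ we have $\nu\binom di\ge w-\nu(i)$, with equality for $i=2^t$. The terms other than $T_{2^t}$ are of three kinds.
\begin{itemize}
\item The term $T_0$ is divisible by $x^d$.
\item If $2^t\mid i$ and $i>2^t$, then $T_i$ is divisible by $y^{\beta+1}$. Indeed, $y$ divides $2$, and $1+a+i+w-\nu(i)\ge2^{t+1}+e\ge\beta+1$.
\item If $2^t\nmid i$, then $T_i$ has larger $\mathfrak m$-adic order than $T_{2^t}$.
\end{itemize}
In the associated graded ring $\overline{\mathbb F}_2[x,y]$, the elements $x^d,y^{\beta+1}$ form a regular sequence. So \eqref{eq:D} forces the initial form of $T_{2^t}$ to lie in $(x^d,y^{\beta+1})$. This form is
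$$x^{d-2^t}y^{2^t+1}\big(xy(x+y)\big)^e$$
times a nonzero form of degree at most $3$. Consider its monomial with the smallest power of $x$. The exponent of $x$ is at most $d-2^t+e+3<d$, and that of $y$ is at most $\beta$. This is a contradiction.

Hence $b\le\beta\le4e+14$. Since $e\le v+a-4$, we get $p\le8e+29<8(v+a)$.
\end{proof}

\begin{remark}
All Stiefel--Whitney and Pontrjagin classes of $\R P^{2^v-1}$ of positive degree vanish. So the obstruction in Theorem~\ref{rp} is not detected by Thom polynomials or by the relations of \cite{OSS,KT}.
\end{remark}

\section{Fold maps of codimension $2^a-1$}\label{kt}

Kalm\'ar and Terpai \cite[\S3]{KT} conjectured that the manifolds in the next theorem are null-cobordant unless $n=2^s$ or $2^s+1$ with $s>a$, and that in these dimensions their cobordism classes span a space of dimension at most one. This follows, in a stronger form, from the fact that $K$ is induced.

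\begin{theorem}
Let $q=2^a\ge4$, and let $M$ be a closed $n$-manifold, $n\ge q$, with $w_1=\dots=w_{q-1}=0$. Suppose that $M$ has a fold map into a stably parallelizable $(n-q+1)$-manifold. Then all Stiefel--Whitney numbers of $M$ vanish, except possibly $w_q^{r-1}w_{q+1}$ when $n=qr+1$ and $r\ge2$ is a power of two.
\end{theorem}

\begin{proof}
Let $f:M\to Q$ be the map and $i:S\to M$ the inclusion of its singular set. Let $K$ and $H$ be the kernel and cokernel of $df$ over $S$, and put $l=w_1(H)$. The set $S$ is the zero set of a transverse section of $TM\otimes H$ over the projective bundle of $f^*TQ$. Integration along the fibers gives $i_!(l^j)=w_{q+j}(M)$.

We have $w_1(K)=l$. On a component where $H$ is nontrivial, $K=\pi_*E$ with $E$ of even rank $q/2$. Hence $l=\pi_!w_1(E)$ there, and $l^2=0$ because $\pi^*l=0$. Thus $w(M)=1+x+y$ with $x=w_q$ and $y=w_{q+1}=i_!(l)$, and $y^2=0$ by the self-intersection formula.

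Wu's formulas give $\Sq\,y=w(M)y$ and $\Sq\,x\equiv x+x^2\pmod y$. Moreover $\langle \Sq(c)\,w(M)^{-1},[M]\rangle=0$ for every class $c$ of degree less than $n$. If $n=qr$, the only number to consider is $x^r$, and it vanishes by the case $c=1$. If $n=qr+1$, the only number to consider is $x^{r-1}y$. The case $c=x^jy$ gives $\binom{j}{r-1-j}x^{r-1}y=0$ for $j<r-1$. If $r$ is not a power of two, the coefficient is odd for $j=r-1-2^{\nu(r)}$. If $r=1$, then $y=w_n=0$, as $n$ is odd. For other $n$ there are no nonzero monomials of degree $n$.
\end{proof}

\section{Appendix}

Here we prove Lemma~\ref{key}. We work with $\Z_2$-equivariant stable maps. Let $S^r_-$ be the one-point compactification of $\R^r$ with the involution $-1$. It is obtained from $S^{r-1}_-$ by attaching one free $r$-cell. Unit spheres carry the antipodal involution. We use two known results, which hold after $2$-completion; both are reproved in \cite{GI}.
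\begin{itemize}
\item[(a)] For odd $r$ there is a stable map $z_r:S^r_-\to S^0$ of degree $2a_r$ on the fixed points (Bredon and Landweber, see \cite{La}).
\item[(b)] For $r=8k-1$, the map $z_r$ can be chosen so that its underlying class in $\pi^s_r$ is the element of order two in the image of $J$ (Mahowald and Ravenel \cite{MR}, in the formulation of \cite{BG}). This class is divisible by $2$.
\end{itemize}

\begin{proof}[Proof of Lemma~\textup{\ref{key}}]
Let $\Gr$ be the Grassmannian of $g$-planes in $\R^{2g}$, with the involution $E\mapsto E^\perp$. If there is an equivariant map $\tilde S\to\Gr$, then $\vep^{2g}$ is induced over $S$. Put $j=\rho(g)=\rho(h)$, so that $a_j=2^{\nu(h)}$. Choose a linear family of $g\times g$ matrices $C_u$, $u\in\R^j$, with $C_u^TC_u=|u|^2$. The positive eigenspaces of the matrices
$$\begin{pmatrix}t&C_u^T\\ C_u&-t\end{pmatrix},\qquad t^2+|u|^2=1,$$
define an equivariant map $S^j\to\Gr$.

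If $j=1$, put $X=S^1$. If $j\ge2$, attach free cells of dimension greater than $j$ to $S^j$, so as to kill the kernels of the maps on homotopy groups in degrees up to $p$. We get a finite $(j-1)$-connected complex $X$ with an equivariant map to $\Gr$, such that $\pi_i(X)$ injects into $\pi_i(\Gr)=\pi_i(\BO)$ for $i\le p$.

Let $Y$ be the unreduced suspension of $X$. There is a cofiber sequence
$$X_+\longrightarrow S^0\stackrel{e}{\longrightarrow}Y .$$
Let $\F^r$ be the group of stable maps $S^0\to Y$ which extend over $S^r_-$. It suffices to show that
\begin{equation}\label{eq:F}
se\in\F^p .
\end{equation}
Indeed, the composite $S^{p-1}_+\to S^0\to S^p_-$ is null. So \eqref{eq:F} implies that $se$ vanishes on $S^{p-1}_+$, and that $s:S^{p-1}_+\to S^0$ lifts to $X_+$. The action on $S^{p-1}$ is free. The Pontrjagin--Thom construction therefore turns this lift into a $0$-datum $S$ representing $s$, with an equivariant map $\tilde S\to X$.

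We use two rules. First, the obstruction to extending a map $S^r_-\to Y$ over $S^{r+1}_-$ is its underlying class in $\pi_r^s(Y)=\tilde\pi^s_{r-1}(X)$. In particular $e\in\F^{j+1}$. Second, for every integer $m$,
\begin{equation}\label{eq:rule}
me\in\F^i\quad\Longrightarrow\quad 2a_r\,me\in\F^{i+r}\qquad(r\text{ odd}).
\end{equation}
To see this, take the smash product with $z_r$. The restriction of $z_r$ to $S^0$ has underlying degree $0$, so it is the element $a_r(2-[\Z_2])$ of the Burnside ring. The class $[\Z_2]e$ is the transfer of the underlying class of $e$, which is zero. This proves \eqref{eq:rule}. The map $z_1$ exists before completion, so $e$ restricts on $S^{p-1}_+$ to an element of $2$-power order in a finitely generated group. Completing at $2$ is therefore harmless.

Suppose that $p\equiv1\pmod4$. Then $j=1$ and $e\in\F^2$. By \eqref{eq:rule}, $2a_{p-2}e\in\F^p$, and $2a_{p-2}=2a_{p-1}=s$.

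Suppose that $p=8k+3$. Then $j=2$, $s=16^k$, and $e$ extends to a map $e':S^3_-\to Y$. This settles the case $k=0$. For $k>0$, the map $z_{8k-1}\wedge e':S^{8k+2}_-\to Y$ extends $se$. The underlying class of $e'$ lies in $\pi_2(X)\subset\pi_2(\BO)=\Z_2$, and that of $z_{8k-1}$ is divisible by $2$ by (b). Their product vanishes, so $se\in\F^{8k+3}$.

Finally, suppose that $p\equiv7\pmod8$. Then $4\le j\le h$. Let $8c$ be the least multiple of $8$ with $8c\ge j$, and write $p+1=8(c+k)$ with $k\ge0$. Since $8c\le2j$, the Freudenthal theorem shows that $\pi_i(X)\to\tilde\pi_i^s(X)$ is onto for $i<8c$. So for $j\le i<8c$ we have $\F^{i+1}=\F^{i+2}$ unless $i\equiv0,1,2,4\pmod8$. For these exceptional $i$, which are exactly those with $a_{i+1}=2a_i$, we pass from $\F^{i+1}$ to $\F^{i+2}$ at the cost of a factor $2$, by \eqref{eq:rule} with $r=1$. Hence
$$(a_{8c}/a_j)\,e\in\F^{8c+1}.$$
If $k>0$, apply \eqref{eq:rule} once more, with $r=8k-1$. In either case we obtain $16^k(a_{8c}/a_j)\,e\in\F^{p+1}$. Since $16^ka_{8c}=a_{p+1}=a_{p-1}$, the coefficient is $s_p$. This proves \eqref{eq:F}.
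\end{proof}

\end{document}
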